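\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sI}{\mathsf{I}}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\re}{Re}

\title{The SEIS process can have arbitrarily many phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SEIS process is the contact process with a latent period between infection and infectiousness. Foxall left open whether it is monotone, and so defined a lower and an upper critical value. We show that it is not monotone and that the two values can differ. For every positive mean latent time and every $k$, there is a periodic one-dimensional graph on which the process switches between survival and extinction at least $k$ times as the infection rate increases. The same holds in every dimension. Adding edges can turn survival into extinction, and adding an exposed site can lower the survival probability.
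\end{abstract}

\noindent\textbf{Keywords: }SEIS model, Contact process, Monotonicity, Phase transitions\\
\textbf{MSC 2020: }60K35, 92D30

\section{Introduction}
In the SEIS model of an epidemic, an individual who catches the infection is first exposed, then infectious, and then susceptible again. Recovery gives no immunity, so the model differs from the SIS model only by a delay. In a well-mixed population the delay does not change the qualitative picture: one threshold separates a stable disease-free state from a stable endemic state \cite{Kor}.

On a graph the SIS model is the contact process. It too has one threshold, because it is monotone in the infection rate, and most of its theory rests on monotonicity \cite{Lig}. Foxall \cite{Fox} introduced the corresponding SEIS particle system and observed that its standard coupling is not monotone. He defined a lower and an upper critical value and bounded them on $\Z$. He also proved that on $\Z$ they converge to the critical value of a monotone process as the latent time tends to $0$ or to $\infty$. His simulations on $\Z$ suggest that the two values agree, and he invited the reader to find a monotone coupling of some other kind. The same difficulty arises for the SIRS process and the contact process with avoidance \cite{CSW,HW}.

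We show that no such coupling exists on general graphs, and that the critical values themselves can differ. This happens for every positive latent time, and already in one dimension, on a line with copies of a finite graph attached at regular intervals. The number of phase transitions can be made as large as we like.

Counterexamples to monotonicity are known for several other growth models. Deijfen and H\"aggstr\"om \cite{DH} gave one for the two-type Richardson model, Candellero and Stauffer \cite{CS} for first passage percolation in a hostile environment, and Bethuelsen, Broman and Mod\'ee \cite{BBM} for the zombie infection model. As in \cite{BBM}, we first build a finite piece that behaves the wrong way, and then assemble copies of it near a critical point. In those models a site can be lost permanently, to a competitor or by removal. Belhadji and Lanchier \cite{BL} find multiple transition points in a model with two infected types and a clustered population. The SEIS process has no competitor, removal or immunity, and every infection leads to an infectious period with the same law. The only negative effect is one of timing: a site that is infectious now cannot be exposed now. Our task is to isolate this effect and amplify it until it decides survival.

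\section{Main Results}
Let $G$ be a connected graph of bounded degree. Each site is susceptible ($0$), exposed ($1$) or infectious ($2$). In the SEIS process $\eta_t$ with infection rate $\lambda$ and mean latent time $\tau>0$, the transitions are
\begin{itemize}
\item $0\to1$ at rate $\lambda$ times the number of infectious neighbours,
\item $1\to2$ at rate $\gamma=1/\tau$,
\item $2\to0$ at rate $1$.
\end{itemize}
We use the graphical representation of \cite{Fox}. Each site carries onset labels at rate $\gamma$ and recovery labels at rate $1$, and each directed edge carries arrows at rate $\lambda$. A site is \emph{active} if it is not susceptible, and a set of sites is \emph{healthy} if none of them is active.

On an infinite graph, all configurations with a finite, positive number of active sites communicate. So either the process \emph{survives}, meaning that from each of them it has active sites forever with positive probability, or it \emph{dies out} almost surely from each of them. The critical values of \cite{Fox} are
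\[
\lambda_c^-(\tau)=\inf\{\lambda:\text{the process survives}\},\qquad
\lambda_c^+(\tau)=\sup\{\lambda:\text{the process dies out}\}.
\]
We write $\lambda_c^0\in(0,\infty)$ for the critical value of the contact process on $\Z^d$.

Given a finite connected rooted graph $H$, form $\Z^d(H,\ell)$ by taking a copy of $H$ for each point of $\Z^d$ and joining the roots of neighbouring copies by a path of $\ell$ edges. Thus $\Z(H,\ell)$ is the line with a copy of $H$ attached at every $\ell$th vertex.

\begin{theorem}\label{thmmain}
Let $\tau>0$ and $d,k\ge1$. There are $H$, $\ell$ and rates $\lambda_1<\lambda_2<\dots<\lambda_{2k}$ such that the SEIS process on $\Z^d(H,\ell)$ survives at $\lambda_1,\lambda_3,\dots,\lambda_{2k-1}$ and dies out at $\lambda_2,\lambda_4,\dots,\lambda_{2k}$. In particular, $\lambda_c^-(\tau)<\lambda_c^+(\tau)$ on this graph.
\end{theorem}

The other natural forms of monotonicity fail as well.

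\begin{theorem}\label{thmother}
Let $\tau>0$ and $d\ge1$.
\begin{enumerate}
\item There are $H$, $\ell$, $\lambda$, and a graph $H'$ obtained by adding edges to $H$, such that the process survives on $\Z^d(H,\ell)$ and dies out on $\Z^d(H',\ell)$.
\item There are $H$, $\ell$, $\lambda$ and a finite configuration on $\Z^d(H,\ell)$ in which exposing one susceptible site strictly lowers the probability of survival.
\end{enumerate}
\end{theorem}

The second statement rules out any monotone coupling for an order on types in which $0$ is the least element. Our graphs have very large degree, depending on $\tau$. The theorems do not decide whether $\lambda_c^-=\lambda_c^+$ on the undecorated lattice. They show that a proof would have to use more about the lattice than its periodicity and large-scale geometry.

The proofs pass through a system of differential equations with a random input. Put
\[
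m=\min(1,\gamma),\qquad \alpha=\gamma/m\ge1,\qquad \bar u=\gamma/(1+\gamma).
\]
Let $u(t)\in\{0,1\}$, $t\in\mathbb R$, be the stationary Markov chain that switches on at rate $\gamma$ and off at rate $1$. It has mean $\bar u$, and it describes a site that is exposed again as soon as it recovers. Let $\kappa(t)$ be the probability that a site exposed at time $0$ is in the resulting infectious period at time $t$. This is also the density of the sum of independent exponentials of rates $\gamma$ and $1$. Write $\kappa_j$ for its $j$-fold convolution. For a bounded function $h\ge0$, let $\cI[h](t)$ be the probability that a single site is infectious at time $t$, if it has been subject to infection at rate $h(\cdot)$ since time $-\infty$.

\begin{definition}
A \emph{cascade} with $L$ stages consists of $\delta>0$, constants $b_l\ge0$, and coefficients $a_{l,j}\ge0$ for $1\le l\le L$ and $j\ge2$, finitely many of them non-zero. For $\mu>0$, set $I_0=0$, $\pi_0=0$ and
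\begin{align*}
h_l&=b_l+\sum_j a_{l,j}\mu^{j+1}\kappa_j*u+\mu\delta I_{l-1},& I_l&=\cI[h_l],\\
\tilde h_l&=b_l/\bar u+\sum_j a_{l,j}\mu^{j+1}+\mu\delta\pi_{l-1},&\pi_l&=\tilde h_l/(1+\tilde h_l).
\end{align*}
The \emph{output} of the cascade is $\cM(\mu)=\pi_L\,\EE I_L(0)$.
\end{definition}

Think of stage $l$ as a large population, infected by stage $l-1$ and, after various delays, by one site whose infectious indicator is $u$. Then $I_l$ is its infectious fraction. The number $\pi_l$ is the probability that one infection in stage $l$ of a healthy system travels backwards and reaches the driving site.

\begin{theorem}\label{thmcascade}
For every $\tau>0$ there is a cascade, with all $b_l>0$, such that at $\mu=1$
\[
\frac{\partial\cM}{\partial b_1}<0<\frac{\partial\cM}{\partial b_L}.
\]
\end{theorem}

\begin{theorem}\label{thmreduce}
Let $\tau>0$, $\ell=\lceil20(1+\alpha)\rceil$ and $\nu=\ell+2+2\alpha$. Fix $\beta_0>0$ and a cascade with all $b_l=0$ and some $a_{1,j}>0$. There are finite connected rooted graphs $H_n$ with the following property. Let $\mu>0$, $d\ge1$ and
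\[
\beta=\beta_0\,\mu^{\nu}\cM(\mu).
\]
For all large $n$, the SEIS process on $\Z^d(H_n,\ell)$ with $\lambda=\mu/n$ survives if $\beta>\lambda_c^0$ and dies out if $\beta<\lambda_c^0$.
\end{theorem}

It matters that $\nu$ does not depend on the cascade. For large $j$, the term $\mu^{j+1}\kappa_j*u$ is nearly constant in time and increases very steeply with $\mu$. If we feed it into the first stage, its negative effect outweighs every other dependence on $\mu$.

We prove Theorem \ref{thmcascade} in Section \ref{seccascade} and Theorem \ref{thmreduce} in Section \ref{secreduce}. These two sections are essentially independent. Theorems \ref{thmmain} and \ref{thmother} are deduced in Section \ref{secmain}. Throughout, $C$ and $c$ are positive constants that may change from line to line.

\section{Theorem \ref{thmcascade}: A Cascade with Negative Response}\label{seccascade}
Under a suitable constant infection rate, the response of a site to an extra infection is a damped oscillation. Its integral is positive. We place stages before and after this one that let a perturbation through only during long off periods of $u$. These stages reweight the oscillation until its integral is negative.

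\subsection{Linear response}
Under the rate $h$, the probabilities of being susceptible and infectious solve
\[
S'=I-hS,\qquad I'=\gamma(1-S-I)-I.
\]
Call an onset label followed by a recovery label, with no attempt to infect the site in between, a \emph{reset}. A reset leaves the site susceptible whatever its earlier state. For bounded $h$, an interval of length $t$ contains no reset with probability at most $Ce^{-ct}$. Hence $\cI[h]$ is well defined, and variation of constants gives, for uniformly bounded $h$ and $\hat h$,
\begin{equation}\label{stab}
|\cI[h]-\cI[\hat h]|(t)\le C\int_{-\infty}^te^{-c(t-s)}|h-\hat h|(s)\,ds .
\end{equation}
For the same reason $\cI$ is continuously differentiable in the supremum norm. Its derivative is $D[h]f=y$, where $(x,y)$ is the bounded solution of
\begin{equation}\label{lin}
x'=y-hx-fS,\qquad y'=-\gamma x-(1+\gamma)y.
\end{equation}
If $h$ is a constant in $(1+\gamma-2\sqrt\gamma,\,1+\gamma)$, then $D[h]f=K*f$ with
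\begin{equation}\label{osc}
K(t)=\frac{\gamma S}{\omega}e^{-at}\sin\omega t,\qquad a=\frac{1+\gamma+h}2<1+\gamma,\qquad \omega^2=\gamma-\frac{(1+\gamma-h)^2}4>0.
\end{equation}
For large rates the response is different. Write $\chi(t)=e^{-(1+\gamma)t}$ for $t\ge0$.

\begin{lemma}\label{sat}
Let $\varphi\ge1$ and $f$ be bounded and Lipschitz. For $A\ge2$ the operators $A^2D[A\varphi]$ are uniformly bounded, and $A^2D[A\varphi]f\to\gamma\bar u\,\chi*(f/\varphi^2)$ uniformly as $A\to\infty$.
\end{lemma}
\begin{proof}
Put $k_A(s,t)=\exp(-A\int_s^t\varphi)$. Then $S(t)=\int_{-\infty}^t k_A(s,t)I(s)\,ds\le1/A$ and $I=\bar u-\gamma\chi*S$. So $AS\to\bar u/\varphi$ uniformly. By \eqref{lin},
\[
y=-\gamma\chi*x,\qquad x(t)=\int_{-\infty}^t k_A(s,t)(y-fS)(s)\,ds.
\]
Hence $\|y\|\le\|x\|\le2\|f\|/A^2$. The formula for $x$ now gives $A^2x\to-\bar uf/\varphi^2$ uniformly, and the formula for $y$ finishes the proof.
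\end{proof}

If $\psi$ is a positive multiple of some $\kappa_j$, $j\ge2$, define the \emph{gate}
\[
G_\psi f=\chi*(gf),\qquad g=(1+\psi*u)^{-2}.
\]
A \emph{word} $N$ is a composition of finitely many gates and one factor $f\mapsto K*f$. It has a random kernel $N(s,t)$, bounded by a deterministic integrable function of $t-s$. For fixed $s,t$, this kernel is a continuous function of the path of $u$ on $(-\infty,t]$ in the topology of $L^1_{\rm loc}$. By stationarity $\EE N(s,t)=F_N(t-s)$ for some function $F_N$. Let $\rev(N)$ be the product of $(1+\|\psi\|_1)^{-2}$ over the gates of $N$.

\begin{lemma}\label{word}
Theorem \ref{thmcascade} holds if there is a word $N$ with $p$ gates, whose last-applied factor is a gate, such that $(\gamma\bar u)^p\int F_N+\rev(N)<0$.
\end{lemma}
\begin{proof}
Take one stage for each factor, in order of application, so that $L=p+1$. For a gate $G_\psi$, let $b_l=A$ and $\sum_ja_{l,j}\kappa_j=A\psi$. For the factor $K$, let $b_l=h$ and $a_{l,j}=0$. By the chain rule,
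\[
\frac{\partial\,\EE I_L(0)}{\partial b_1}=\delta^{L-1}\EE\big(D[h_L]\cdots D[h_1]1\big)(0),\qquad
\frac{\partial\pi_L}{\partial b_1}=\frac{\delta^{L-1}}{\bar u}\prod_l(1+\tilde h_l)^{-2}.
\]
Let $\delta\to0$ and then $A\to\infty$. Then $\EE I_L(0)\to\bar u$ and $\pi_L\to1$. By Lemma \ref{sat}, $A^{2p}\delta^{1-L}\partial_{b_1}\log\cM$ has a limit that is at most
\[
\bar u^{-1}\Big[(\gamma\bar u)^p\int F_N+\rev(N)\Big]<0.
\]
The last stage is a gate, so Lemma \ref{sat} also gives $\partial_{b_L}\EE I_L(0)>0$ for large $A$ and small $\delta$. Clearly $\partial_{b_L}\pi_L>0$.
\end{proof}

\subsection{Gates that select a long off period}
Fix $\Lambda>0$ and let $\psi=\psi_{j,\Lambda}=\kappa_j/\kappa_j(\Lambda)$. This function is log-concave. Writing the convolution as an integral over a simplex shows that
\[
e^{-(1+\gamma)s}\le\kappa_j(s)\,\frac{(2j-1)!}{\gamma^js^{2j-1}}\le e^{-ms}.
\]
So as $j\to\infty$, $\psi\to0$ locally uniformly on $[0,\Lambda)$ and $\psi\to\infty$ locally uniformly on $(\Lambda,\infty)$. For large $j$ the same bounds give
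\begin{equation}\label{psi}
\psi(j)\ge e^{j\log j},\qquad\|\psi\|_1\ge e^{j\log j},\qquad \cJ:=\{\psi\ge1\}\subset[0,\,3m^{-1}j\log j].
\end{equation}
Put $Y=\psi*u$, $g=(1+Y)^{-2}$ and $c_0=m/3$. By \eqref{psi} and concavity, $\log\psi(s)$ is at least $c_0$ times the distance from $s$ to the ends of $\cJ$ when $s\in\cJ$. It is at most $-c_0$ times that distance when $s\notin\cJ$. In particular $\int_{\cJ^c}\psi\le2/c_0$.

\begin{lemma}\label{ball}
For large $j$ and all $y\ge1$, $\PP(Y(0)\le y)\le Cy^{6\alpha}e^{-\gamma|\cJ|}$, where $C$ depends only on $\tau$.
\end{lemma}
\begin{proof}
Remove a piece of length $c_0^{-1}\log y$ from each end of $\cJ$, and call what remains $\cJ_y$. If nothing remains the bound is trivial. Let $\mathrm d(s)$ be the distance from $s$ to the ends of $\cJ_y$. If $Y(0)\le y$, then
\[
\int_{\cJ_y}e^{c_0\mathrm d(s)}u(-s)\,ds\le1.
\]
So $u$ is on for total time at most $1$ in $-\cJ_y$, and an on interval starting at $-s$ has length at most $e^{c_0(1-\mathrm d(s))}$ there. Such a path, switching on $i$ times in $-\cJ_y$, has density at most $\gamma^ie^{-\gamma(|\cJ_y|-1)}$ with respect to Lebesgue measure on its switching times. Integrate over the lengths of the on intervals and then over their ordered starting points. An on interval overlapping either end affects only the constant. This gives
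\[
\PP(Y(0)\le y)\le Ce^{-\gamma|\cJ_y|}\sum_{i\ge0}\frac{C^i}{i!}\le Cy^{2\gamma/c_0}e^{-\gamma|\cJ|},
\]
and $2\gamma/c_0=6\alpha$.
\end{proof}

Let $r=\lceil3\alpha\rceil+1$. For $\mathbf t=(t_1,\dots,t_r)$ with $t_1<\dots<t_r=0$, define
\[
\Omega=\prod_{i=1}^rg(t_i),\qquad z_j=\EE\,g(0)^r,\qquad p_{j,\Lambda}(\mathbf t)=\EE\,\Omega/z_j.
\]
Let $\PP^\Lambda$ be the law under which $u$ is off until time $-\Lambda$ and afterwards switches at its usual rates.

\begin{lemma}\label{tilt}
For large $j$ we have $ce^{\gamma t_1}\le p_{j,\Lambda}(\mathbf t)\le1$, where $c$ depends only on $\tau$. As $j\to\infty$, we have $\|\psi\|_1^{-2r}/z_j\to0$, and for each $\mathbf t$ the law $\mathbb Q_j=\Omega\,\PP/\EE\Omega$ of $u$ on $(-\infty,0]$ converges weakly in $L^1_{\rm loc}$ to $\PP^\Lambda$.
\end{lemma}
\begin{proof}
Summing Lemma \ref{ball} over dyadic values of $y$ gives
\[
z_j\le Ce^{-\gamma|\cJ|},\qquad \EE[g(0)^r;\,Y(0)>y]\le Cy^{-2}e^{-\gamma|\cJ|}.
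\]
If $u$ is off on $[t_1-\max\cJ,\,-\min\cJ]$, then every $Y(t_i)\le2/c_0$. So $\EE\Omega\ge ce^{\gamma t_1}e^{-\gamma|\cJ|}$. H\"older's inequality gives $\EE\Omega\le z_j$. Taking $t_1\uparrow0$ also shows that $z_j\ge ce^{-\gamma|\cJ|}\ge ce^{-3\alpha j\log j}$. Together with \eqref{psi}, this proves the first two assertions.

By H\"older's inequality again, $\mathbb Q_j(Y(0)>y)\le C(\mathbf t)\,y^{-2/r}$. Since $\psi\to\infty$ on $(\Lambda,\infty)$, the time that $u$ spends on in any compact subset of $(-\infty,-\Lambda)$ tends to $0$ in $\mathbb Q_j$-probability. So for each $\varepsilon>0$ there are deterministic times $s_j\in[-\Lambda-2\varepsilon,-\Lambda-\varepsilon]$ with $\mathbb Q_j(u(s_j)=0)\to1$.

Condition on the path up to $s_j$, with $u(s_j)=0$. The weight $\Omega$ is largest if $u$ stays off afterwards. If $u$ merely stays off until $-\Lambda+\varepsilon$, each $Y(t_i)$ increases by at most $\int_0^{\Lambda-\varepsilon}\psi=o(1)$. This event has conditional $\PP$-probability at least $e^{-3\gamma\varepsilon}$. So the conditional laws of the future under $\mathbb Q_j$ and $\PP$ are within $O(\varepsilon)+o(1)$ in total variation. Now let $\varepsilon\to0$.
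\end{proof}

For each integer $\Lambda$, fix a subsequence of $j$ along which $p_{j,\Lambda}$ converges weak-$*$ in $L^\infty$. Then fix a sequence $\Lambda\to\infty$ along which these limits converge weak-$*$ to a function $p_\infty$. It satisfies $ce^{\gamma t_1}\le p_\infty\le1$. Let $\Psi$ be the density of the image, under $\mathbf t\mapsto-t_1$, of the measure
\[
p_\infty(\mathbf t)\prod_{i<r}\chi(t_{i+1}-t_i)\,dt_1\cdots dt_{r-1}.
\]
Then $\Psi\not\equiv0$ and $0\le\Psi\le\chi^{*(r-1)}$, and $\Psi$ does not depend on $h$. For $\theta>0$, define a bounded operator on $L^1[0,\infty)$ by
\[
T_\theta F=\chi*\big[C_\theta\cdot(\Psi*F*\chi)\big],\qquad C_\theta(t)=\min(1,e^{\gamma(t-\theta)}).
\]
The factor $C_\theta$ rewards long passage times, up to the cutoff $\theta$. The next lemma says that adding gates realizes this operator.

\begin{lemma}\label{add}
Let $N$ be a word, $W$ a bounded function and $B>0$. If $\int(T_\theta F_N)W<0$, then there is a word $N'$ with $r+1$ more gates than $N$, whose last-applied factor is a gate, such that $\int F_{N'}W<-B\rev(N')$.
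\end{lemma}
\begin{proof}
Take $N'=G_\psi^rNG_{\psi'}$, where $\psi=\psi_{j,\Lambda}$ and $\psi'=\psi_{j',\Lambda-\theta}$. Put $g'=(1+\psi'*u)^{-2}$ and $\tilde W(t)=\int_0^\infty\chi(v)W(t+v)\,dv$. By stationarity,
\[
\frac1{z_j}\int F_{N'}W=\int\tilde W(-t_0)\,\chi(s-t_0)\prod_{i<r}\chi(t_{i+1}-t_i)\;p_{j,\Lambda}(\mathbf t)\,\EE_{\mathbb Q_j}\big[N(s,t_1)g'(t_0)\big],
\]
where the integral is over $t_0<s<t_1<\dots<t_r=0$. The integrand has a fixed integrable bound. We take three limits, using the subsequences above.

First let $j\to\infty$. By Lemma \ref{tilt}, $\mathbb Q_j$ is replaced by $\PP^\Lambda$.

Next let $j'\to\infty$. Under $\PP^\Lambda$, the first time $\sigma$ at which $u$ switches on is $-\Lambda$ plus an exponential of rate $\gamma$. Almost surely, $g'(t_0)$ tends to the indicator of $\{\sigma>t_0-\Lambda+\theta\}$. This event has probability $C_\theta(-t_0)$, and is determined by $u$ up to time $\theta-\Lambda$.

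Finally let $\Lambda\to\infty$. The chain $u$ forgets its state at time $\theta-\Lambda$, so the expectation tends to $F_N(t_1-s)C_\theta(-t_0)$. The whole integral therefore tends to $\int(T_\theta F_N)W<0$.

So we can fix $\Lambda$ and $j'$ for which $z_j^{-1}\int F_{N'}W$ has a negative limit as $j\to\infty$. By Lemma \ref{tilt}, $\rev(N')/z_j\le\|\psi\|_1^{-2r}/z_j\to0$.
\end{proof}

\subsection{Changing the sign}
\begin{proof}[Proof of Theorem \ref{thmcascade}]
The Laplace transform $\hat\Psi$ is analytic and not identically zero on $\{\re z>-(1+\gamma)\}$, so it has only countably many zeros. We can therefore choose $h$ in \eqref{osc} so that $a/\gamma$ is not an integer and
\[
\hat\Psi(\xi_i)\ne0,\qquad \xi_i=-a+i\gamma+\mathrm i\omega,\qquad 0\le i\le q:=\lfloor a/\gamma\rfloor.
\]
Say that $F$ has \emph{type} $\xi$ if $F(t)=\re(Be^{\xi t})+O(e^{(\re\xi-\varepsilon)t})$ on $[0,\infty)$ for some $B\ne0$ and $\varepsilon>0$. The kernel $K$ has type $\xi_0$. Since $\re\xi_i>-(1+\gamma)$, convolution with $\chi$ or $\Psi$ preserves type $\xi_i$. It multiplies $B$ by the Laplace transform at $\xi_i$, which is not zero. Hence the operator
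\[
T_\infty F=\chi*\big[e^{\gamma t}\cdot(\Psi*F*\chi)\big]
\]
takes type $\xi_i$ to type $\xi_{i+1}$ for $i<q$. For such $F$, dominated convergence gives $e^{\gamma\theta}T_\theta F\to T_\infty F$ in $L^1$ as $\theta\to\infty$.

The function $\Psi*(T_\infty^qK)*\chi$ has type $\xi=\xi_q$, with some amplitude $B\ne0$, and $-\gamma<\re\xi<0$. Integrating it against $C_\theta$ gives
\[
\int T_\theta T_\infty^qK=\frac1{1+\gamma}\re\Big(\frac{-\gamma B}{\xi(\xi+\gamma)}e^{\xi\theta}\Big)+o\big(e^{\theta\re\xi}\big)\qquad(\theta\to\infty).
\]
Since $\omega\ne0$, this is negative for some $\theta=\theta_q$. Replace the factors $T_\infty$ one at a time, starting from the left, by factors $T_\theta$ with $\theta$ large. We obtain
\[
\int T_{\theta_q}T_{\theta_{q-1}}\cdots T_{\theta_0}K<0 .
\]

Let $W_i$ be the bounded function with $\int FW_i=\int T_{\theta_q}\cdots T_{\theta_{i+1}}F$ for all $F\in L^1$, so that $W_q=1$. Start with the word $N_0$ that has no gates, for which $F_{N_0}=K$. If $\int(T_{\theta_i}F_{N_i})W_i<0$, then Lemma \ref{add} gives a word $N_{i+1}$ with $\int F_{N_{i+1}}W_i<0$. For $i<q$ this is the hypothesis of the next step. The final word has $p=(q+1)(r+1)$ gates. In the last step, take the constant in Lemma \ref{add} to be $(\gamma\bar u)^{-p}$. Lemma \ref{word} then applies.
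\end{proof}

\section{Theorem \ref{thmreduce}: Reduction to the Contact Process}\label{secreduce}
The graph $H_n$ consists of a large star together with a network that realizes the cascade. The star holds the infection for a long time, and its centre supplies the signal $u$. On the time scale of the star's lifetime, the copies of $H_n$ behave like the sites of a contact process with infection rate $\beta$.

The use of stars to store an infection goes back to Pemantle \cite{Pem}. Polynomial survival times for SIRS on a star are proved in \cite{FGKKP,LNY}. Here we need the SEIS lifetime up to a factor $1+o(1)$, and we need it to be unaffected by the network.

Fix $\mu$ and let $\lambda=\mu/n$. All estimates are as $n\to\infty$, uniformly in the initial configuration. A probability is \emph{negligible} if it is $O(n^{-A})$ for every $A$. We use two time scales, $D=\log^5n$ and $\Delta=\log^7n$.

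\subsection{The household}
Fix $J\ge2$ with $a_{l,j}=0$ for $j>J$. The \emph{network} has vertex classes $Q_1,\dots,Q_{J+L}$. The first $J$ classes produce the delays $\kappa_j$, and $Q_{J+l}$ is stage $l$. Set
\[
\rho_1=n^{-1},\qquad\rho_i=n^{-1/2}\quad(2\le i\le J),\qquad\rho_i=1\quad(i>J),\qquad |Q_i|=\lceil n^2\rho_i^{-2}\log^{-i}n\rceil.
\]
Write $\rho_x=\rho_i$ for $x\in Q_i$. This will be the order of the probability that $x$ is active. Define gains
\[
g_{i,i+1}=1\quad(i<J),\qquad g_{j,J+l}=a_{l,j}\quad(2\le j\le J),\qquad g_{J+l-1,J+l}=\delta\quad(2\le l\le L),
\]
with all others zero. For $i<i'$, join each vertex of $Q_{i'}$ to $\lfloor g_{ii'}n\rho_{i'}/\rho_i\rfloor$ vertices of $Q_i$, spreading these edges as evenly as possible over $Q_i$. A neighbour is \emph{upstream} if its class has a smaller index, and \emph{downstream} otherwise.

Add a \emph{hub} $o$, joined to all of $Q_1$ and to $k_n$ new \emph{leaves}. The hub and the leaves form the \emph{star}. The whole graph $H_n$ is called a \emph{household}. Its root is a vertex $w\in Q_{J+L}$, called the \emph{port}. The paths between ports in $\Z^d(H_n,\ell)$ are \emph{links}. A household is \emph{alive} if its star is not healthy, and \emph{dead} otherwise. It is \emph{isolated} if we ignore its links.

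If $g_{ii'}>0$, a vertex of $Q_i$ has $(1+o(1))g_{ii'}n(\rho_i/\rho_{i'})\log^{i-i'}n$ neighbours in $Q_{i'}$. So for $x\in Q_{i'}$ and $i<i'$,
\begin{equation}\label{flow}
\lambda\sum_{y\sim x,\ y\in Q_i}\rho_y=(\mu g_{ii'}+o(1))\rho_x,\qquad
\lambda\sum_{y\sim x\text{ downstream}}\rho_y=O(\rho_x/\log n).
\end{equation}
Put $v_x=\Theta^i\rho_i$ for $x\in Q_i$. Given $\varepsilon\le1/4$, \eqref{flow} lets us choose a constant $\Theta\ge1$ such that, for large $n$,
\begin{equation}\label{weight}
\lambda\sum_{y\sim x,\ y\ne o}v_y\le\varepsilon v_x .
\end{equation}
This remains true in a union of networks and links, if we put $v_x=1$ at the interior vertices of links.

It remains to choose $k_n$. Let $\bar\kappa(t)=\int_t^\infty\kappa$. Since $\kappa$ is log-concave and its hazard rate increases to $m$,
\begin{equation}\label{tail}
e^{-ms}\bar\kappa(t)\le\bar\kappa(t+s)\le\bar\kappa(s)\bar\kappa(t),\qquad \lim_{t\to\infty}\bar\kappa(t+s)/\bar\kappa(t)=e^{-ms}.
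\end{equation}
Let $\sE$ be exponential with rate $\gamma$ and set $\Phi(x)=\EE e^{-x\bar\kappa(\sE)}$. By \eqref{tail}, the distribution function of $\bar\kappa(\sE)$ is regularly varying at $0$ with index $\alpha$. Karamata's theorem and Potter's bounds \cite[Sections 1.5 and 1.7]{BGT} then give, for each $q>\alpha$,
\begin{equation}\label{rv}
\lim_{x\to\infty}\frac{\Phi(xy)}{\Phi(x)}=y^{-\alpha},\qquad\frac{\Phi(xy)}{\Phi(x)}\le C(1+y^{-q})\quad(x\ge1,\ y>0).
\end{equation}
Let $Z$ have the law of $\int_0^\infty e^{-ms}u(-s)\,ds$ given that $u$ switches off at time $0$. The proof of Lemma \ref{life} shows that $\EE Z^{-\alpha}<\infty$. Define
\[
\zeta=\lambda^2k_n,\qquad p=\zeta^{-1}\Phi(\zeta)\,\EE Z^{-\alpha},\qquad T=(1+\tau)/p.
\]
The time $T$ will be the mean lifetime of the star. It is regularly varying in $\zeta$ with index $1+\alpha$. Choose $k_n$ so that $n^{-\ell}T\to\beta_0$ when $\mu=1$. Then, for each $\mu$,
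\begin{equation}\label{tune}
\lambda^\ell T\to\beta_0\mu^\nu,\qquad\zeta=n^{\ell/(1+\alpha)+o(1)}\ge n^{19}\quad\text{for large }n.
\end{equation}

\subsection{The hub and the network}
Every transmission makes one infection the parent of another. A \emph{family} is a set of infections together with their descendants, where lines of descent are not followed through a hub.

\begin{lemma}\label{decay}
Consider a family in a network, or in a fixed finite union of networks and links. Let $V_t$ be the sum of $2v_x$ over its exposed members and $v_x$ over its infectious members. Then $e^{mt/2}V_t$ is a supermartingale. In particular, the family is still present at time $t$ with probability at most $Cn^4e^{-mt/2}$.
\end{lemma}
\begin{proof}
An exposed member contributes $-\gamma v_x$ to the drift. By \eqref{weight}, an infectious member contributes at most $-(1-2\varepsilon)v_x$. Finally, $V_0\le Cn^3$ and $v_x\ge1/n$.
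\end{proof}

\begin{lemma}\label{hub}
Suppose the hub is active at time $0$. Let $u$ start at the hub's infectious indicator, be switched on by the onset labels at $o$, and be switched off by its recovery labels. With probability $1-o(1)$ the following hold until time $2\Delta$, whatever the labels outside the star. The hub is infectious exactly when $u=1$, the household stays alive, and the hub is exposed again within time $n^{-2}$ of each recovery.
\end{lemma}
\begin{proof}
With probability $1-o(1)$, $u$ switches $O(\Delta)$ times, at times that are more than $1/n$ from each other and from $0$. Suppose it switches off at $t$. Given $u$, each leaf independently has the following labels with probability at least $cn^{-6}$: an arrow from $o$ in $(t-\frac1n,t-\frac1{2n})$, an onset label in $(t-\frac1{2n},t)$, an arrow to $o$ in $(t,t+n^{-2})$, and no recovery label in $(t-\frac1n,t+n^{-2})$. Such a leaf is infectious at time $t$ whatever its earlier state, and it exposes the hub unless another site does so first. Since $k_n\ge n^{19}$, there is such a leaf for every switch, apart from a negligible event. The lemma follows by induction over the switches.
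\end{proof}

\begin{lemma}\label{port}
In an isolated household whose hub is active at time $0$, $\PP(\eta_t(w)=2)\to\EE I_L(0)$ uniformly for $D\le t\le\Delta$.
\end{lemma}
\begin{proof}
By Lemma \ref{hub} we may suppose that the network is driven by $u$. Extend $u$ to negative times as a stationary chain conditioned on $u(0)$, and condition on its whole path.

Let $\tilde\eta$ consist of independent sites, run from time $-\infty$ with the following infection rates $\bar h_x$. For $x\in Q_i$ with $i\le J$, take $\bar h_x=\rho_i\mu^i\kappa_{i-1}*u$, where $\kappa_0*u=u$. For $x\in Q_{J+l}$, take $\bar h_x=h_l$. These sites are infectious with probability $\rho_i(\mu^i\kappa_i*u+o(1))$ and $I_l$ respectively.

Let $\tilde n(x)$ be the number of infectious neighbours of $x$ in $\tilde\eta$, counting the hub when $u=1$. By \eqref{flow}, $\lambda\tilde n(x)$ has mean $\bar h_x+o(\rho_x)$. Its variance is $O(\rho_x/n)$, which is $o(\rho_x^2)$ unless $x\in Q_1$. For $x\in Q_1$, the hub contributes exactly $\bar h_x$ and the other neighbours contribute $o(\rho_x)$ in mean. So in every case
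\[
\EE|\lambda\tilde n(x)-\bar h_x|=o(\rho_x).
\]

Couple $\eta$ and $\tilde\eta$ by using the same onset and recovery labels, and by thinning a common Poisson process of infection attempts at each site. If they differ at $(x,t)$, then $\tilde\eta$ has had no reset at $x$ since time $0$ or the last unshared attempt, whichever is later. The rates $\bar h_x$ are bounded by a constant. So by \eqref{weight}, the function $\Gamma(t)=\max_x\PP(\eta_t(x)\ne\tilde\eta_t(x))/v_x$ satisfies
\[
\Gamma(t)\le Cne^{-ct}+C\int_0^te^{-c(t-s)}\big(\varepsilon\Gamma(s)+o(1)\big)\,ds,
\]
with $C$ and $c$ independent of $\varepsilon$. Take $\varepsilon<c/(2C)$. Gronwall's inequality gives $\Gamma(t)=o(1)$ for $t\ge D$. Finally, \eqref{stab} and the mixing of $u$ give $\EE[I_L(t)\mid u(0)]\to\EE I_L(0)$.
\end{proof}

\begin{lemma}\label{ignite}
Follow the family of one infection of the port, within the network. Whatever else is present, it sends an arrow to the hub with probability at most $\pi_L+o(1)$, and into a link with probability $O(\lambda)$. In an isolated household that is otherwise healthy, it infects the hub before time $D$ with probability $\pi_L+o(1)$.
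\end{lemma}
\begin{proof}
Let $U_t$ be the sum of $\rho_x$ over the members of the family. By Lemma \ref{decay},
\[
\EE\int_0^\infty U_t\,dt\le C,\qquad\PP\big(\sup_tU_t>n^{1/4}\big)=o(1).
\]
The first bound gives the claim about links.

Put $\hat\pi_o=1$, $\hat\pi_x=\rho_i\mu^i$ on $Q_i$ for $i\le J$, and $\hat\pi_x=\pi_l$ on $Q_{J+l}$. Let $f_t$ be the product of $1-\hat\pi_x$ over the members, and set it to $0$ once they send an arrow to the hub. An infectious member $x$ contributes to the drift of $f$ the amount
\[
f_t\Big[\frac{\hat\pi_x}{1-\hat\pi_x}-\lambda\sum_{y\sim x}\hat\pi_y+\lambda\sum_{y\sim x,\ y\ne o,\ y\text{ active}}\hat\pi_y\Big],
\]
where the sums are within the household. By \eqref{flow} and the definition of $\pi_l$, the first two terms cancel up to $o(\rho_x)$. The third is non-negative. Since $f_0=1-\pi_L$, and $f_\infty$ is the indicator that the hub is never reached, the upper bound follows.

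Suppose now that all active sites are members. Downstream neighbours contribute $o(\rho_x)$ to the third term. Only vertices outside $Q_1$ have upstream neighbours other than the hub, and at most $n^{1/2}U_t$ members lie outside $Q_1$. So the third terms sum to at most $o(1)U_t+C\lambda n^{1/2}U_t^2$. This is $o(1)U_t$ as long as $U_t\le n^{1/4}$. Optional stopping gives the matching lower bound. By Lemma \ref{decay}, the outcome is decided before time $D$ with probability $1-o(1)$.
\end{proof}

\subsection{Lifetime of the star}
A star typically dies when the hub has a very long latent period followed by a very short infectious period. The network has died out well before that latent period ends, which is why it does not affect the lifetime.

\begin{lemma}\label{life}
\begin{enumerate}
\item For a household that is alive at time $0$, with or without links, and for $D\le s\le\Delta$, the probability that it first dies during $(D,s]$ is at most $(1+o(1))s/T$.
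\item An isolated household whose hub is active at time $0$ stays alive until it becomes entirely healthy, and does so before time $\Delta-2D$, with probability at least $(1-o(1))\Delta/T$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof $u$ is the actual infectious indicator of the hub, set to $0$ at negative times.

\emph{Step 1: the leaves.} Let $N_t$ and $N_t'$ be the numbers of active and infectious leaves. Put $X=\zeta\,\bar\kappa*u$ and $Y=\zeta\,\kappa*u$. We claim that, off a negligible event, for all $t\in[\log^3n,2\Delta]$,
\begin{equation}\label{conc}
|\lambda N_t-X(t)|\le Cn^{-1/4}(1+X(t)),\qquad|\lambda N'_t-Y(t)|\le Cn^{-1/4}(1+Y(t)).
\end{equation}
Leaves are infected at rate $R_s=\lambda u(s)(k_n-N_s)$. Fix $t\ge\log^2n$ and $|\theta|\le1$. For $s\le t$, let $P_z(s)$ be the conditional probability that the current infection of leaf $z$ lasts until time $t$. Then
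\[
\prod_z\big(1+(e^\theta-1)P_z(s)\big)\,\exp\Big(-(e^\theta-1)\int_0^sR_v\,\bar\kappa(t-v)\,dv\Big)
\]
is a martingale in $s$. It starts below $2$, and the product equals $e^{\theta N_t}$ at $s=t$. Markov's inequality with $\theta=1$ shows that $N_t\le C\lambda k_n$ off a negligible event. So $R_s=(1+O(\lambda))\lambda k_nu(s)$ for $s\ge\log^2n$. Markov's inequality with $\theta=\pm n^{-1/4}$ then gives the first bound in \eqref{conc}. The second is proved in the same way, with $\kappa$ in place of $\bar\kappa$. Each bound extends from a time grid of spacing $1/k_n$ to all times, because off a negligible event at most $n^{1/2}$ labels of the star fall between consecutive grid points.

\emph{Step 2: the cycles of the hub.} Let $t_1<t_2<\cdots$ be the times after $\log^3n$ at which the hub is exposed. Let $\mathcal C_j$ be the event that $t_j$ precedes both $\Delta$ and the first death. Let $\sE_j$ and $\sI_j$ be the latent and infectious periods that follow $t_j$, and let $t_j'=t_j+\sE_j+\sI_j$. Put
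\[
Z(t)=\int_0^\infty e^{-ms}u(t-s)\,ds,\qquad Z_j=Z(t_j),\qquad \hat Z_j=Z_j+1/\zeta,\qquad\hat Z_j'=Z(t_j')+1/\zeta.
\]
By \eqref{tail}, $\int_0^1Y(t_j'+v)\,dv\ge c\zeta Z(t_j')$. So the conditional probability that \eqref{conc} holds and the hub stays susceptible on $[t_j',t_j'+1]$ is at most $Ce^{-c\zeta Z(t_j')}$. If the hub is exposed within that interval, then $\hat Z_{j+1}\ge e^{-m}\hat Z_j'$. In any case $\hat Z_{j+1}\ge1/\zeta$.

Fix $q\in(\alpha,\alpha+1)$. Since $\zeta^qe^{-c\zeta z}\le C(z+1/\zeta)^{-q}$, we get
\[
\EE[\hat Z_{j+1}^{-q};\mathcal C_{j+1}]\le1+C\,\EE[(\hat Z_j')^{-q};\mathcal C_j].
\]
Also $\hat Z_j'\ge c\min(1,\,\sI_j+e^{-m\sE_j}\hat Z_j)$. Integrate first over $\sI_j$, and then over $\sE_j$ using $m(q-1)<\gamma$. This gives
\[
\EE[\hat Z_{j+1}^{-q};\mathcal C_{j+1}]\le C+C\,\EE[\hat Z_j^{1-q};\mathcal C_j]\le C'+\tfrac12\EE[\hat Z_j^{-q};\mathcal C_j].
\]
Since $\hat Z_1^{-q}\le\zeta^q$, these moments are bounded uniformly in $j\ge\log^2n$.

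Apply Lemma \ref{hub} at time $t_{j-i}$, and let first $n$ and then $i$ tend to infinity. This shows that, for such $j$, the law of $Z_j$ on $\mathcal C_j$ is asymptotically at most the law of $Z$. It is asymptotically equal to that law if $\PP(\mathcal C_j)\to1$. In particular $\EE Z^{-q}<\infty$, by Fatou's lemma.

\emph{Step 3: the upper bound.} Cycle $j$ can be the last one only if no leaf that is active at $t_j'$ sends an arrow to the hub while infectious. This has conditional probability $(1+\lambda)^{-N_{t_j'}}$. By \eqref{tail},
\[
X(t_j')\ge\zeta\int_0^{\sI_j}\bar\kappa+\zeta e^{-m\sI_j}\bar\kappa(\sE_j)Z_j.
\]
By \eqref{conc}, the range $\sI_j>1/n$ contributes a negligible amount. Integrating over the remaining range and over $\sE_j$ gives
\[
\PP(\mathcal C_j,\ \text{cycle $j$ is last})\le\frac{1+o(1)}\zeta\,\EE\big[\Phi\big((1-o(1))\zeta Z_j\big);\mathcal C_j\big]+o(p).
\]
We have $\Phi(x)\le e\,\Phi(x+1)$. So \eqref{rv} and Step 2 provide the uniform integrability needed to bound this by $(1+o(1))p$, uniformly in $j\ge\log^2n$.

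Off a negligible event, no latent or infectious period in the star exceeds $\log^2n$. The hub then cannot stay susceptible for longer than $2\log^2n$ while the household is alive. So a death after time $D$ follows a cycle with $j\ge\log^2n$. Off another negligible event, at most $(1+o(1))s/(1+\tau)$ cycles begin by time $s$. Summing over $j$ proves the first statement.

\emph{Step 4: the lower bound.} Fix $\varepsilon>0$ and let $\log^2n\le j\le(1-\varepsilon)\Delta/(1+\tau)$. By Lemma \ref{hub}, with probability $1-o(1)$ the event $\mathcal C_j$ occurs and $t_j\le\Delta-3D$. Restrict to
\[
\sE_j\ge\frac{\log\zeta}{2m},\qquad\sI_j\le n/\zeta .
\]
Given these two periods and the past at $t_j$, Lemma \ref{decay} shows that the network is healthy at $t_j'$ except with probability
\[
Cn^4\zeta^{-1/4}+\lambda|Q_1|\,n/\zeta=o(1),
\]
where we used \eqref{tune}. By \eqref{tail} and dominated convergence,
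\[
X(t_j')\le\zeta\,\sI_j+\zeta\,\bar\kappa(\sE_j)(Z_j+o(1)).
\]
The leaves send no further arrow with conditional probability at least $e^{-\lambda N_{t_j'}}$. In the excluded range of $\sE_j$ we have $\zeta\bar\kappa(\sE_j)\ge\zeta^{1/2}$, so on $\{Z_j\ge\varepsilon\}$ that range makes a negligible contribution to $\Phi$.

Now integrate as in Step 3, and use \eqref{conc}, \eqref{rv} and Fatou's lemma. With probability at least $(1-o_\varepsilon(1)-o(1))p$, cycle $j$ is the last and the network is healthy at its end. Here $o_\varepsilon(1)\to0$ as $\varepsilon\to0$. Off a negligible event, the household is then healthy by time $t_j+D$. These events are disjoint for different $j$. Sum over $j$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Convergence on a finite box}
Fix a finite box $\mathbb B\subset\Z^d$. Keep only the households in $\mathbb B$ and the links between them. Let $A_t\subset\mathbb B$ be the set of living households. A configuration is \emph{regular} if the interiors of all links are healthy and each household either has an active hub or is entirely healthy.

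\begin{lemma}\label{conv}
Fix $t_0>0$. From any initial configuration, we can couple the process with a contact process on $\mathbb B$ with infection rate $\beta$, started from $A_\Delta$, so that the following hold with probability $1-o(1)$. The set $A_\Delta$ contains every household whose hub was initially active. The configuration at time $t_0T$ is regular. The set $A_{t_0T}$ equals the state of the contact process at time $t_0$.
\end{lemma}
\begin{proof}
With probability $1-o(1)$ there is no arrow on any edge of a link during $[0,\Delta]$. If a hub is active at some time in $[0,D/2]$, apply Lemma \ref{hub} from the first such time. If it is not, its household is healthy at time $D/2$ off a negligible event, by Lemma \ref{decay}. Thus, from any configuration,
\begin{equation}\label{reg}
\PP\big(\eta_D\text{ is regular and $A_t$ is constant on }[D,\Delta]\big)=1-o(1).
\end{equation}
Together with Lemma \ref{hub}, this proves the first two assertions.

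Let $\sigma$ be the first time that $A_t$ changes. For each transition $e$ of the contact process out of $A_0$, let $q(e)$ be its rate, and let $\bar q=\sum_eq(e)$.

\emph{Upper bounds.} We claim that
\begin{equation}\label{up}
\PP(D<\sigma\le\Delta)\le(\bar q+o(1))\Delta/T,\qquad\PP(D<\sigma\le2D)\le CD/T.
\end{equation}
Deaths are covered by Lemma \ref{life}. Suppose instead that the hub of a dead household is infected at time $\sigma>D$. Follow its ancestry back until it first meets the port of a living household. Up to that point it stays in links and in the networks of dead households. By Lemma \ref{decay}, the probability that it reaches time $0$ in this way is negligible.

A living port sends arrows into each of its links at rate $\lambda$ while infectious. For each such arrow, sum over walks in the link. The expected number of descendant arrows that reach the far port is at most $(1+o(1))\lambda^{\ell-1}$. By Lemma \ref{ignite}, each of them leads to the hub of that household with probability at most $\pi_L+o(1)$, and leads back into a link with probability $O(\lambda)$. By \eqref{reg} and Lemma \ref{port}, at times in $[2D,\Delta]$ a port is infectious with probability at most $\EE I_L(0)+o(1)$. Now \eqref{up} follows, because \eqref{tune} gives
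\[
T\lambda^\ell\,\pi_L\,\EE I_L(0)\to\beta.
\]

\emph{Lower bounds.} Start from a regular configuration. We claim that, with probability at least $(q(e)-o(1))\Delta/T$, the transition $e$ occurs before time $\Delta-2D$ and is the only change up to time $\Delta-D$.

If $e$ is a death, require that there be no arrows on links. The households are then isolated and independent. Apply Lemma \ref{life} to the one that is to die, and Lemma \ref{hub} to the other living ones.

If $e$ is a birth at $y$, choose a living neighbour $x$. Require that the only arrows on links be $\ell$ arrows crossing the link from $x$ to $y$ in order, at times $s_1<\dots<s_\ell$ with $D\le s_1\le\Delta-4D$ and $s_\ell\le s_1+D$. Such arrows have density $(1-o(1))\lambda^\ell$. Given them, every household evolves in isolation, except that the port of $y$ may be exposed once. By Lemma \ref{port}, the port of $x$ is infectious at time $s_1$ with probability $\EE I_L(0)+o(1)$. The infection then crosses the link with probability $\prod_{i<\ell}\kappa(s_{i+1}-s_i)$. By Lemma \ref{ignite}, it reaches the hub of $y$ within time $D$ with probability $\pi_L+o(1)$. Lemma \ref{hub} excludes further changes. Integrate over the times $s_i$ and sum over $x$ to prove the claim.

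\emph{Coupling.} For a configuration $\xi$, let $\epsilon(\xi)=\PP_\xi(\sigma\le D)$. By \eqref{reg}, the process is regular at time $D$, with no change so far, with probability at least $1-\epsilon(\xi)-o(1)$. Apply the lower bounds from time $D$. By \eqref{up}, they account for the whole probability of a change in $[0,\Delta]$, up to
\[
C\epsilon(\xi)+o(\Delta/T).
\]
So, except with a probability of this size, we can match the window $[0,\Delta]$ with one step of the chain that makes each transition $e$ with probability $q(e)\Delta/T$, and no change occurs in the last $D$ time units of the window.

Do this for successive windows, starting at time $\Delta$, and stop at the first failure. By the second bound in \eqref{up}, at each time $i\Delta$,
\[
\EE\big[\epsilon(\eta_{i\Delta});\ \text{no change in the preceding $D$ time units}\big]\le CD/T.
\]
For the first window, the absence of a recent change follows from \eqref{reg}. There are $O(T/\Delta)$ windows, so the total probability of failure is $O(D/\Delta)+o(1)=o(1)$. The discrete chain, with time step $\Delta/T\to0$, converges to the contact process on $\mathbb B$.
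\end{proof}

\subsection{Survival and extinction}
To pass to the infinite graph without monotonicity, we need to know that influence travels at bounded speed on the time scale $T$.

A \emph{relay} across a link is a walk from one port to the other through the interior of the link. It follows arrows at increasing times, and no interior vertex is reset while the walk waits there. Here every arrow into a vertex counts as an attempt to infect it. A \emph{relay chain} is a self-avoiding path in $\Z^d$ with a relay across each of its links, one after another in time.

\begin{lemma}\label{relay}
The expected number of relay chains of length $i$, from a given site and within the time interval $[0,tT]$, is at most $(C_1t)^i/i!$, where $C_1$ does not depend on $n$.
\end{lemma}
\begin{proof}
A wait of length $s$ contains no reset with probability at most $Ce^{-cs}$, and different waits occupy disjoint time intervals. So the expected number of relays across a given link that start in $ds$ is at most
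\[
\sum_{N\ge\ell}(C\lambda)^N\,ds\le C\lambda^\ell\,ds.
\]
Different links have independent labels, and $\lambda^\ell T$ is bounded. Integrate over the ordered starting times and sum over the at most $(2d)^i$ paths.
\end{proof}

Consider two processes built from the same labels. A discrepancy at a link vertex can be created only by an arrow from a discrepant neighbour, and a reset removes it. The first discrepancy in a household arrives through its port. Tracing backwards, we see that a discrepancy can travel between households only along a relay chain.

We use the following facts about the contact process $\xi_t$ on $\Z^d$ with infection rate $\beta$.
\begin{itemize}
\item If $\beta>\lambda_c^0$, the process started from $A$ dies out with probability at most $e^{-c|A|}$, and the upper invariant measure is concentrated on infinite sets. Moreover there is $c'>0$ such that, given survival, $\xi^{\{0\}}_t$ and $\xi^{\Z^d}_t$ agree on $[-c't,c't]^d$ with probability tending to $1$. See \cite{BG90}, \cite{Dur91} and \cite[Part I]{Lig}.
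\item If $\beta<\lambda_c^0$, then $\PP(0\in\xi_t^{\Z^d})\le Ce^{-ct}$ \cite{BG91}.
\end{itemize}
We also use Durrett's comparison theorem \cite[Section 4]{Dur95}, which does not assume monotonicity. It applies to a translation invariant, finite range system on $\Z^d$, and a set $\mathcal H$ of configurations determined by the states in $[-B,B]^d$. Suppose that for each $\xi\in\mathcal H$ there is an event of probability at least $1-\theta$, determined by the labels in $[-C_3B,C_3B]^d\times[0,t]$, on which the process started from $\xi$ lies at time $t$ in both translates of $\mathcal H$ by $\pm2Be_1$. If $\theta$ is less than a constant depending only on $C_3$, then with positive probability the process started in $\mathcal H$ lies in some translate of $\mathcal H$ at every multiple of $t$.

\begin{proof}[Proof of Theorem \ref{thmreduce}]
Regard the process as a system on $\Z^d$, where the state at $x$ records its household and the links in the positive coordinate directions.

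Suppose $\beta>\lambda_c^0$. Let $\mathcal H$ be the event that at least $K$ households in $[-B,B]^d$ have an active hub. Put $t_0=5B/c'$ and $\mathbb B=[-C_3B,C_3B]^d$. By Lemma \ref{relay}, we can choose $C_3$ so that a relay chain joins the boundary of $\mathbb B$ to $[-3B,3B]^d$ within time $t_0T$ with probability tending to $0$ as $B\to\infty$, uniformly in $n$. Enlarge $C_3$ so that the same holds for chains of arrows in the contact process up to time $t_0$. Now fix $\theta$ as in the comparison theorem.

Choose $K$ large and then $B$ large. By the facts above, the contact process on $\mathbb B$, started from any set with at least $K$ points in $[-B,B]^d$, has at least $K$ points in each of $\pm2Be_1+[-B,B]^d$ at time $t_0$ with probability at least $1-\theta/3$. By Lemma \ref{conv}, for large $n$ the SEIS process on $\mathbb B$, started in $\mathcal H$, lies in both translates of $\mathcal H$ at time $t_0T$ with probability at least $1-2\theta/3$. In the absence of a relay chain from the boundary, it agrees with the full process on $[-3B,3B]^d$. The comparison theorem gives survival.

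Suppose $\beta<\lambda_c^0$. Call $y\in\Z^d$ \emph{touched} if its household or an adjacent link contains an active vertex. Suppose that $N$ sites are touched at time $0$, and let $C_2$ be a large constant. Compare the process with the one started from the healthy configuration. By Lemma \ref{relay}, the expected number of sites that are touched at time $t_0T$, and lie further than $C_2t_0$ from those touched initially, is at most $Ce^{-t_0}N$.

At most $Ct_0^dN$ sites remain. For each of them, compare the process with its restriction to the box of radius $C_2t_0$ around that site. By Lemmas \ref{conv} and \ref{relay}, the site is touched at time $t_0T$ with probability at most $Ce^{-ct_0}+o(1)$. Choose $t_0$ large and then $n$ large. The expected number of touched sites at time $t_0T$ is then at most $N/2$, whatever the initial configuration. Iterating shows that the process dies out.
\end{proof}

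\section{Theorems \ref{thmmain} and \ref{thmother}: Multiple Phase Transitions}\label{secmain}
Take the cascade of Theorem \ref{thmcascade}. Write $F(\mathbf b)$ for its output at $\mu=1$, as a function of $\mathbf b=(b_1,\dots,b_L)$. Then $F(\mathbf b)>0$ and $\partial_1F(\mathbf b)<0<\partial_LF(\mathbf b)$.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Choose a polynomial $P$ with no constant term such that, for $x\in\{1,\dots,2k\}$, $P(e^x)$ is positive when $x$ is odd and negative when $x$ is even. The two derivatives of $F$ have opposite signs, so we can write
\[
P=\partial_1F(\mathbf b)\,P^-+\partial_LF(\mathbf b)\,P^+,\qquad P^\pm(y)=\sum_{i\ge1}p_i^\pm y^i,\qquad p_i^\pm\ge0.
\]
Fix $\varepsilon>0$ so small that, for each of these $x$, the number
\[
F_x=F\big(\mathbf b+\varepsilon P^-(e^x)\mathbf e_1+\varepsilon P^+(e^x)\mathbf e_L\big)
\]
is greater than $F(\mathbf b)$ when $x$ is odd and less than $F(\mathbf b)$ when $x$ is even.

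For a large integer $M$, modify the cascade as follows.
\begin{itemize}
\item Replace each $b_l$ by $0$, and add $b_l/\bar u$ to $a_{l,\lfloor\sqrt M\rfloor}$.
\item For each $i$, add $\varepsilon p_i^-/\bar u$ to $a_{1,iM}$ and $\varepsilon p_i^+/\bar u$ to $a_{L,iM}$.
\end{itemize}
Call the new output $\cM_M$. Let $\mu=e^{x/M}$ and $M\to\infty$. Then $\mu^{iM+1}\to e^{ix}$, while $\mu^{\lfloor\sqrt M\rfloor+1}$ and all fixed powers of $\mu$ tend to $1$. Also $\kappa_j*u(0)\to\bar u$ in $L^2$ as $j\to\infty$, because $\|\kappa_j\|_\infty\to0$ and the covariance of $u$ is integrable. Applying \eqref{stab} to one stage after another, and passing to the limit directly in the recursion for $\pi_l$, gives
\[
\mu^\nu\cM_M(\mu)\to F_x .
\]
Set $\beta_0=\lambda_c^0/F(\mathbf b)$ and fix $M$ large. Then $\beta_0\mu^\nu\cM_M(\mu)$ is above $\lambda_c^0$ for odd $x$ and below it for even $x$. By Theorem \ref{thmreduce}, for large $n$ the graph $\Z^d(H_n,\ell)$ and the rates $\lambda_x=e^{x/M}/n$ have the required property.
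\end{proof}

\begin{proof}[Proof of Theorem \ref{thmother}]
For the first statement, take $\mu=1$ and make only the first of the two modifications above. Form a second cascade from this one by also setting $a_{1,M}=\varepsilon/\bar u$. For small $\varepsilon$ and large $M$, the second cascade has the smaller output. Choose $\beta_0$ so that $\lambda_c^0$ lies strictly between the two values of $\beta$. Build both households with $J=M$. They have the same vertices, and differ only by the edges between $Q_M$ and $Q_{M+1}$, which are present in the second. Now apply Theorem \ref{thmreduce}.

For the second statement, take the graph and the rates $\lambda_1<\lambda_2$ from Theorem \ref{thmmain}. Let $f(\eta)$ be the survival probability at rate $\lambda_1$ from the finite configuration $\eta$. This function is bounded and harmonic for the process at rate $\lambda_1$. Suppose that exposing a susceptible site never lowers $f$. The generator at rate $\lambda_2$ differs only by additional exposures, so $f(\eta_t)$ is a bounded submartingale at that rate. But at rate $\lambda_2$ the process reaches the healthy configuration almost surely, and $f$ vanishes there. Hence $f\equiv0$, which contradicts survival at $\lambda_1$.
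\end{proof}

\end{document}
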